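\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}_\theta}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\SH}{\mathbb{S}^2\times\mathbb{H}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{A Short Proof of Well-Posedness \\ for Path-Dependent Ergodic Backward SDEs}
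\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness theorem of Lin, Lise and Touzi for ergodic backward stochastic differential equations with time and path-dependent coefficients. Dissipativity is used only at the times when a weighted distance between two paths equals its running maximum. The result is one deterministic inequality, from which we obtain the moment bounds, the time regularity and the Markov representation. We also derive the verification theorem for the associated ergodic control problem.
\end{abstract}

\section{Introduction}

In ergodic control one minimizes the long run average of a running cost. For a time-homogeneous Markov diffusion, the optimal cost is a constant $\lambda$ determined by a stationary Hamilton--Jacobi--Bellman equation, see Arisawa and Lions \cite{AL}. Fuhrman, Hu and Tessitore \cite{FHT} introduced its probabilistic counterpart, the ergodic backward SDE
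\[
Y_t=Y_T-\lambda(T-t)+\int_t^T H(X(r),Z_r)\,dr-\int_t^T Z_r\cdot dW_r\,,\qquad 0\le t\le T<\infty\,,
\]
and solved it when the drift of $X$ is dissipative. Debussche, Hu and Tessitore \cite{DHT} weakened the dissipativity, and Hu, Madec and Richou \cite{HMR} related the equation to the large time behavior of finite-horizon problems. For time-periodic coefficients we refer to Cohen and Fedyashov \cite{CF} and to Ma and Zhao \cite{MZ}.

Lin, Lise and Touzi \cite{LLT} let the coefficients depend on time and on the whole past of the state, in the infinite delay setting of Wu, Yin and Mei \cite{WYM}. A function $\Lambda(t)$ then takes the place of $\lambda t$. Their main theorem \cite[Theorem~3.3]{LLT} states that the equation has a solution with a continuous Markov representation, and that $\Lambda$ is unique up to a bounded function. We know of no other proof of this theorem. The later work of Lin and Touzi \cite{LT} treats a linear--quadratic model through Riccati equations.

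Our purpose is to prove the whole theorem by a shorter argument. We keep the plan of \cite{LLT}, which adapts that of \cite{FHT}: estimate finite-horizon solutions by Girsanov's theorem, normalize them, and extract a convergent subsequence. Most of the work in \cite{LLT} lies in the estimates that feed this plan, and we replace them as follows.
\begin{itemize}
\item If the derivative of $x-y$ is the difference of the drifts along $x$ and $y$ plus an error $g$, then the histories $\bx_t,\by_t$ of these two paths satisfy
\begin{equation}\label{eq:key}
|\bx_t-\by_t|_\theta\le e^{-\theta(t-s)}|\bx_s-\by_s|_\theta+\int_s^t e^{-\theta(t-r)}|g(r)|\,dr\,.
\end{equation}
We prove this by differentiating a running maximum. It takes the place of the weighted It\^o inequality and of the contraction estimate in \cite[Lemma~4.1, Proposition~4.2]{LLT}.

\item We apply \eqref{eq:key} to the state and to an Ornstein--Uhlenbeck process whose rate is the exponent $\theta$ of the norm. For this rate, the norm of the noise term is the maximum of a martingale. Doob's inequality then gives the moment bound and the time regularity together. The longest computation in the original proof, \cite[Proposition~4.5]{LLT}, which combines It\^o's formula, Young's inequality, localization and the Burkholder--Davis--Gundy inequality, is not needed.

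\item We compare backward solutions started at \emph{different} times. The resulting inequality \eqref{eq:star} contains both the Lipschitz bound and the Markov representation. So we need neither the Markov property of the delay equation nor the extension of the representation theorem to path space, both of which are quoted in \cite{LLT}.
\end{itemize}
In addition, the convergence of $Z$ is read off the textbook dependence on the terminal value, and $\Lambda$ is smooth by construction.

The devices themselves are classical. Testing a delay equation only at record times is Razumikhin's method, see Hale and Verduyn Lunel \cite[Chapter~5]{HV}. Related arguments for stochastic delay equations appear in Bao, Yin, Wang and Yuan \cite{BYWY}, and nonlinear semigroups on fading memory spaces are studied by Brewer \cite{Br}. Subtracting an Ornstein--Uhlenbeck process is standard for dissipative equations with additive noise, see Da Prato and Zabczyk \cite{DZ}. The linearization of backward SDEs is taken from El Karoui, Peng and Quenez \cite{EPQ}. Our proof of the Markov representation is a variant of the usual approximation of random initial data by deterministic ones.

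Section~\ref{sec:frame} fixes the framework and Section~\ref{sec:main} states the results. The proof of well-posedness occupies Sections~\ref{sec:forward} and~\ref{sec:backward}. Section~\ref{sec:verif} deduces the verification theorem of \cite{LLT}, and the appendix concerns a misprinted sign in its assumptions.

\section{General framework}\label{sec:frame}

\subsection{Notation and classical facts}

Fix $\theta>0$. Let $\C$ be the space of continuous $\xi:(-\infty,0]\to\R^d$ for which $e^{\theta r}\xi(r)$ has a finite limit as $r\to-\infty$, with norm $|\xi|_\theta:=\sup_{r\le0}e^{\theta r}|\xi(r)|$ and origin $\zero$. It is isometric to $C([-\infty,0];\R^d)$, hence separable.

Bold letters denote histories: $\bx_t:=x(t+\cdot)$, restricted to $(-\infty,0]$. If $x:(-\infty,T]\to\R^d$ is continuous and one of its histories lies in $\C$, then $r\mapsto e^{\theta r}x(r)$ is bounded and uniformly continuous. Therefore
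\begin{equation}\label{eq:shift}
t\mapsto\bx_t\in\C\ \text{ is continuous,}\qquad\text{and}\qquad e^{\theta t}|\bx_t|_\theta=\sup_{r\le t}e^{\theta r}|x(r)|\,.
\end{equation}

Let $W$ be a $d$-dimensional Brownian motion with augmented natural filtration $(\F_t)_{t\ge0}$. On a compact time interval, $\mathbb S^2$ is the space of continuous adapted processes with $\E\sup_t|y_t|^2<\infty$, and $\mathbb H^2$ is the space of progressive processes with $\E\int|z_t|^2dt<\infty$. Besides Doob's inequality, the proof of well-posedness quotes three textbook results.

\begin{itemize}
\item[(F1)] \emph{Lipschitz backward SDEs} (\cite{PP}, \cite[Chapter~4]{Zh}). Let $F(t,\omega,z)$ be progressive, uniformly Lipschitz in $z$, and bounded at $z=0$. For each $\zeta\in L^2(\F_T)$, the equation $y_t=\zeta+\int_t^TF(r,z_r)\,dr-\int_t^Tz_r\cdot dW_r$ has a unique solution in $\SH$. The map $\zeta\mapsto(y,z)$ is continuous from $L^2$ to $\SH$.

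\item[(F2)] \emph{Girsanov's theorem.} For $\beta$ bounded and progressive on $[s,T]$, the process $W^\beta:=W-\int_s^\cdot\beta_r\,dr$ is a Brownian motion on $[s,T]$ under an equivalent probability $\Pp^\beta$, whose density lies in $L^2(\Pp)$. In particular $L^2(\Pp)\subset L^1(\Pp^\beta)$. So for $z\in\mathbb H^2$ the integral $\int_s^\cdot z_r\cdot dW^\beta_r$, whose supremum is in $L^2(\Pp)$, is a true $\Pp^\beta$-martingale.

\item[(F3)] \emph{The Arzel\`a--Ascoli theorem.} On a separable metric space, a sequence of real functions that is bounded and equicontinuous at each point has a subsequence converging pointwise to a continuous function.
\end{itemize}

\subsection{The state equation}

\begin{assumption}\label{ass:b}
The map $b:\R_+\times\C\to\R^d$ is measurable. There are constants $L_b,\eta_1,\eta_2>0$ and $\theta_0>\theta$ with
\begin{equation}\label{eq:gap}
\eta_1>2\theta+\frac{\eta_2}{2(\theta_0-\theta)}
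\end{equation}
such that, for all $t\ge0$ and $\xi,\xi'\in\C$, with $\delta:=\xi-\xi'$,
\begin{gather}
|b(t,\xi)-b(t,\xi')|\le L_b|\delta|_\theta\,,\qquad |b(t,\xi)|\le L_b(1+|\xi|_\theta)\,,\notag\\
2\,\delta(0)\cdot\big(b(t,\xi)-b(t,\xi')\big)\le-\eta_1|\delta(0)|^2+\eta_2\int_{-\infty}^0e^{2\theta_0r}|\delta(r)|^2\,dr\,.\label{eq:diss}
\end{gather}
\end{assumption}

\begin{remark}
In \cite[Assumption~1]{LLT}, inequality \eqref{eq:gap} is printed with a minus sign in front of the fraction. The plus sign is the intended one: it is stated in Remark~2.9 of that paper and required by its Lemma~4.1. With the minus sign the theorem is false, as we show in Appendix~\ref{app:sign}.
\end{remark}

For $s\ge0$ and $\xi\in\C$, let $X^{s,\xi}$ solve
\begin{equation}\label{eq:sde}
dX(t)=b(t,\X_t)\,dt+dW_t\quad\text{for }t\ge s\,,\qquad \X_s=\xi\,.
\end{equation}
Two paths that agree up to time $s$ satisfy $|\bx_t-\by_t|_\theta\le\sup_{[s,t]}|x-y|$. Hence Picard iteration, run for each fixed path of $W$, gives a unique solution, and this solution is adapted to the increments of $W$ after $s$. We write $X^\xi:=X^{0,\xi}$.

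\section{Main results}\label{sec:main}

\subsection{The ergodic backward SDE}

\begin{assumption}\label{ass:H}
The map $H:\R_+\times\C\times\R^d\to\R$ is measurable and, for some $L_H>0$ and all arguments,
\[
|H(t,\xi,0)|\le L_H\,,\qquad |H(t,\xi,z)-H(t,\xi',z')|\le L_H\big(|\xi-\xi'|_\theta+|z-z'|\big)\,.
\]
\end{assumption}

\begin{definition}\label{def:sol}
A solution $(Y,Z,\Lambda)$ of the ergodic backward SDE consists of a uniformly continuous function $\Lambda:\R_+\to\R$ and of pairs $(Y^\xi,Z^\xi)_{\xi\in\C}$, each in $\SH$ on every $[0,T]$, such that
\begin{equation}\label{eq:ebsde}
Y^\xi_t-\Lambda(t)=Y^\xi_T-\Lambda(T)+\int_t^TH(r,\X^\xi_r,Z^\xi_r)\,dr-\int_t^TZ^\xi_r\cdot dW_r\,,\qquad 0\le t\le T<\infty\,,
\end{equation}
and, for a constant $C$ independent of $t$ and $\xi$,
\begin{equation}\label{eq:growth}
|Y^\xi_t|\le C\big(1+|\X^\xi_t|_\theta\big)\,.
\end{equation}
\end{definition}

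\begin{theorem}[Well-posedness, {\cite[Theorem~3.3]{LLT}}]\label{thm:main}
Under Assumptions~\ref{ass:b} and~\ref{ass:H}, the ergodic backward SDE has a solution $(Y,Z,\Lambda)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $Y^\xi_t=v(t,\X^\xi_t)$ for all $t$ and $\xi$, where $v:\R_+\times\C\to\R$ is continuous.
\item[\rm(ii)] $\Lambda$ is $C^\infty$, its derivatives of every order $j\ge1$ are bounded, and $\Lambda(0)=0$.
\item[\rm(iii)] Every solution $(\overline Y,\overline Z,\overline\Lambda)$ satisfies $\sup_{t\ge0}|\Lambda(t)-\overline\Lambda(t)|<\infty$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:backward}. It also shows that $v(t,\cdot)$ is Lipschitz with constant $L_H/\theta$.

\subsection{Ergodic optimal control}

\begin{assumption}\label{ass:f}
The set $A\subset\R^d$ is compact. The cost $f:\R_+\times\C\times A\to\R$ is bounded, measurable, and $L_f$-Lipschitz in $\xi$. The function $H(t,\xi,z):=\inf_{a\in A}\{f(t,\xi,a)+a\cdot z\}$ is measurable.
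\end{assumption}

This implies Assumption~\ref{ass:H}. Let $\mathcal A$ be the set of progressive $A$-valued processes. A \emph{kernel} is a non-increasing c\`adl\`ag function $K:\R_+\to\R_+$ with integral $1$. For $\rho>0$, put $K_\rho:=\rho K(\rho\,\cdot)$ and
\[
J_\rho(\xi,\alpha):=\int_0^\infty K_\rho(t)\,\E^\alpha f(t,\X^\xi_t,\alpha_t)\,dt\,,\qquad \lambda_\rho:=-\int_0^\infty\Lambda(T)\,dK_\rho(T)\,,
\]
where $(Y,Z,\Lambda)$ is any solution of the ergodic backward SDE. Define
\[
G^{\xi,\alpha}_t:=f(t,\X^\xi_t,\alpha_t)+\alpha_t\cdot Z^\xi_t-H(t,\X^\xi_t,Z^\xi_t)\ge0\,.
\]
We write $\alpha\in\hat{\mathcal A}$ if $G^{\xi,\alpha}_t\le\varepsilon(t)$, $d\Pp\otimes dt$-a.e., for some $\xi\in\C$ and some locally integrable function $\varepsilon\ge0$ with $\int_0^T\varepsilon=o(T)$ as $T\to\infty$.

\begin{theorem}[Verification, {\cite[Theorem~3.8]{LLT}}]\label{thm:verif}
Under Assumptions~\ref{ass:b} and~\ref{ass:f}, the set $\hat{\mathcal A}$ is not empty. For every kernel $K$, every $\xi\in\C$ and every $\hat\alpha\in\hat{\mathcal A}$,
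\[
\liminf_{\rho\downarrow0}J_\rho(\xi,\hat\alpha)=\inf_{\alpha\in\mathcal A}\liminf_{\rho\downarrow0}J_\rho(\xi,\alpha)=\liminf_{\rho\downarrow0}\inf_{\alpha\in\mathcal A}J_\rho(\xi,\alpha)=\liminf_{\rho\downarrow0}\lambda_\rho\,,
\]
and the same identities hold with $\limsup$ in place of $\liminf$.
\end{theorem}

The proof is given in Section~\ref{sec:verif}.

\section{Estimates on the forward flow}\label{sec:forward}

Assumption~\ref{ass:b} is in force. The following deterministic lemma is the only place where dissipativity is used.

\begin{lemma}\label{lem:key}
Let $x,y:(-\infty,T]\to\R^d$ be continuous paths with histories in $\C$. Suppose that $\delta:=x-y$ is absolutely continuous on $[s,T]\subset\R_+$, with $\delta'(t)=b(t,\bx_t)-b(t,\by_t)+g(t)$ a.e. Then \eqref{eq:key} holds for all $t\in[s,T]$.
\end{lemma}

\begin{proof}
Set $p(t):=e^{\theta t}|\delta(t)|$ and $m(t):=\sup_{r\le t}p(r)=e^{\theta t}|\bx_t-\by_t|_\theta$. On $[s,T]$ the function $p$ is absolutely continuous. So is $m$, because $0\le m(t_2)-m(t_1)\le\int_{t_1}^{t_2}|p'|$ for $t_1\le t_2$. It thus suffices to prove that $m'(t)\le e^{\theta t}|g(t)|$ at each $t\in(s,T)$ where $\delta$, $p$ and $m$ are differentiable and the equation for $\delta'$ holds.

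If $p(t)<m(t)$, then $m$ is constant near $t$. If $m(t)=0$, then $m$ has a minimum at $t$. In both cases $m'(t)=0$.

Otherwise $p(t)=m(t)>0$. Then $m-p$ has a minimum at $t$, so $m'(t)=p'(t)$. Moreover $|\delta(t+r)|\le e^{-\theta r}|\delta(t)|$ for all $r\le0$, so \eqref{eq:diss} and \eqref{eq:gap} give
\[
2\,\delta(t)\cdot\big(b(t,\bx_t)-b(t,\by_t)\big)\le\Big(-\eta_1+\frac{\eta_2}{2(\theta_0-\theta)}\Big)|\delta(t)|^2\le-2\theta|\delta(t)|^2 .
\]
Hence $p'(t)=e^{\theta t}\big(\theta|\delta(t)|+\delta(t)\cdot\delta'(t)/|\delta(t)|\big)\le e^{\theta t}|g(t)|$.
\end{proof}

The noise cancels in the difference of two solutions of \eqref{eq:sde}. The lemma with $g=0$ therefore gives, path by path,
\begin{equation}\label{eq:contr}
|\X^{s,\xi}_r-\X^{t,\xi'}_r|_\theta\le e^{-\theta(r-t)}\,|\X^{s,\xi}_t-\xi'|_\theta\,,\qquad s\le t\le r\,.
\end{equation}

\begin{proposition}\label{prop:mom}
Fix $B>0$. For each $\xi\in\C$ there is a bounded non-decreasing function $\omega_\xi$ on $\R_+$, with $\omega_\xi(0+)=0$, such that for all $0\le s\le t$ and all progressive $\beta$ with $|\beta|\le B$,
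\[
\big(\E^\beta|\X^{s,\xi}_t-\xi|_\theta^2\big)^{1/2}\le\omega_\xi(t-s)\,.
\]
\end{proposition}

\begin{proof}
Write $X:=X^{s,\xi}$, $h:=t-s$ and $\|\cdot\|:=(\E^\beta|\cdot|_\theta^2)^{1/2}$. Extend $\xi$ to $\R$ by $\xi(r):=e^{-\theta r}\xi(0)$ for $r>0$, so that $|\bxi_h|_\theta=e^{-\theta h}|\xi|_\theta$. The solution of $dR(r)=-\theta R(r)\,dr+dW^\beta_r$ with $\bR_s=\xi$ is
\[
R(r)=\xi(r-s)+e^{-\theta(r-s)}M_r\,,\qquad\text{where}\quad M_r:=\int_s^{r\vee s}e^{\theta(q-s)}\,dW^\beta_q\,.
\]
Thus $|\bR_t-\bxi_h|_\theta=e^{-\theta h}\sup_{r\le t}|M_r|$, and Doob's inequality yields
\[
\|\bR_t-\bxi_h\|^2\le\frac{2d}{\theta}\big(1-e^{-2\theta h}\big)\,.
\]
In particular $\|\bR_r\|\le|\xi|_\theta+\sqrt{2d/\theta}$ for all $r\in[s,t]$.

The paths $X$ and $R$ satisfy the hypothesis of Lemma~\ref{lem:key} with $g(r)=b(r,\bR_r)+\theta R(r)+\beta_r$. By the last bound, the norm of $g(r)$ in $L^2(\Pp^\beta)$ is at most a constant $C_\xi$ independent of $s$, $r$ and $\beta$. By \eqref{eq:key} and Minkowski's inequality, $\|\X_t-\bR_t\|\le C_\xi(1-e^{-\theta h})/\theta$. Altogether,
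\[
\|\X_t-\xi\|\le\frac{C_\xi}{\theta}\big(1-e^{-\theta h}\big)+\Big(\frac{2d}{\theta}\big(1-e^{-2\theta h}\big)\Big)^{1/2}+|\bxi_h-\xi|_\theta\,.
\]
The right-hand side is a bounded function of $h$, and it tends to $0$ as $h\downarrow0$ by \eqref{eq:shift}. Take for $\omega_\xi$ its running supremum.
\end{proof}

\section{Well-posedness of the ergodic equation}\label{sec:backward}

Assumptions~\ref{ass:b} and~\ref{ass:H} are in force. We put $L:=L_H/\theta$ and use Proposition~\ref{prop:mom} with $B=L_H$.

\subsection{The equation on a finite horizon}

We first record the usual linearization.

\begin{lemma}\label{lem:lin}
Let $(y,z)\in\SH$ satisfy $dy_r=-F_r\,dr+z_r\cdot dW_r$ on $[s,t]$, where $F$ is progressive and $|F|\le g+L_H|z|$ for some nonnegative $g\in\mathbb H^2$. Then there is a progressive $\beta$ with $|\beta|\le L_H$ such that
\[
\big|y_s-\E^\beta[y_t\,|\,\F_s]\big|\le\E^\beta\Big[\int_s^tg_r\,dr\,\Big|\,\F_s\Big]\,.
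\]
\end{lemma}

\begin{proof}
Let $\hat F$ be the truncation of $F$ to $[-g,g]$. Set $\beta:=(F-\hat F)z/|z|^2$, with $\beta:=0$ where $z=0$. Then $|\beta|\le L_H$ and $dy_r=-\hat F_r\,dr+z_r\cdot dW^\beta_r$. Take conditional expectations, using (F2).
\end{proof}

For $0\le s\le T$ and $\xi\in\C$, let $(U^{T,s,\xi},Z^{T,s,\xi})$ be the solution on $[s,T]$, given by (F1), of
\begin{equation}\label{eq:finite}
dU_r=-H(r,\X^{s,\xi}_r,Z_r)\,dr+Z_r\cdot dW_r\,,\qquad U_T=0\,.
\end{equation}
This equation can be solved in the filtration of the increments of $W$ after $s$. By uniqueness, $u^T(s,\xi):=U^{T,s,\xi}_s$ is therefore deterministic.

\begin{proposition}\label{prop:finite}
For all $0\le s\le t\le T$ and $\xi,\xi'\in\C$,
\begin{gather}
|u^T(t,\xi)-u^T(t,\xi')|\le L|\xi-\xi'|_\theta\,,\label{eq:lip}\\
U^{T,s,\xi}_t=u^T(t,\X^{s,\xi}_t)\quad\text{a.s.},\label{eq:markov}\\
|u^T(s,\xi)-u^T(t,\xi)|\le L\,\omega_\xi(t-s)+L_H(t-s)\,.\label{eq:time}
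\end{gather}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lin} on $[t,T]$ to $y=U^{T,s,\xi}-U^{T,t,\xi'}$, which vanishes at $T$. By \eqref{eq:contr} we may take $g_r=L_He^{-\theta(r-t)}|\X^{s,\xi}_t-\xi'|_\theta$, which is $\F_t$-measurable. We obtain
\begin{equation}\label{eq:star}
\big|U^{T,s,\xi}_t-u^T(t,\xi')\big|\le L\,|\X^{s,\xi}_t-\xi'|_\theta\quad\text{a.s.}
\end{equation}
The case $s=t$ is \eqref{eq:lip}. Outside a single null set, \eqref{eq:star} holds for all $\xi'$ in a countable dense subset of $\C$, hence for all $\xi'\in\C$ by \eqref{eq:lip}. The choice $\xi'=\X^{s,\xi}_t$ gives \eqref{eq:markov}.

Finally, Lemma~\ref{lem:lin} on $[s,t]$, with $y=U^{T,s,\xi}$ and $g=L_H$, gives $|u^T(s,\xi)-\E^\beta U^{T,s,\xi}_t|\le L_H(t-s)$. By \eqref{eq:star} with $\xi'=\xi$ and Proposition~\ref{prop:mom}, we have $\E^\beta|U^{T,s,\xi}_t-u^T(t,\xi)|\le L\,\omega_\xi(t-s)$. Adding these bounds proves \eqref{eq:time}.
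\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Step 1: a solution on $\R_+$.} For $n\in\mathbb N$, put $w^n(t,\xi):=u^n(t\wedge n,\xi)-u^n(0,\zero)$. These functions vanish at $(0,\zero)$ and satisfy \eqref{eq:lip} and \eqref{eq:time} on $\R_+\times\C$. By (F3), a subsequence converges pointwise to a continuous function $u$ with the same three properties.

Fix $\xi$ and $T$. For $n\ge T$, the pair $(U^{n,0,\xi}-u^n(0,\zero),Z^{n,0,\xi})$ solves on $[0,T]$ the backward SDE with driver $H(r,\X^\xi_r,z)$. By \eqref{eq:markov}, its terminal value is $w^n(T,\X^\xi_T)$. These values are bounded by $L|\X^\xi_T|_\theta+L\,\omega_\zero(T)+L_HT$, which is in $L^2$ by Proposition~\ref{prop:mom}. So they converge in $L^2$ along the subsequence, and by (F1) the pairs converge in $\SH$ to a solution on $[0,T]$. Since the subsequence does not depend on $T$, the limits define one pair $(U^\xi,Z^\xi)$ on $\R_+$, with
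\begin{equation}\label{eq:U}
dU^\xi_t=-H(t,\X^\xi_t,Z^\xi_t)\,dt+Z^\xi_t\cdot dW_t\,,\qquad U^\xi_t=u(t,\X^\xi_t)\,.
\end{equation}
The last identity is the limit of \eqref{eq:markov}. Almost surely it holds for all $t$, as both sides are continuous.

\medskip\noindent
\underline{Step 2: the function $\Lambda$.} By \eqref{eq:time}, $u(\cdot,\zero)$ oscillates by at most $c:=L\,\omega_\zero(1)+L_H$ on each interval $[k,k+1]$. Take a smooth $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and define
\[
\Lambda(t):=\sum_{k\ge0}\big(u(k,\zero)-u(k+1,\zero)\big)\chi(t-k)\,,\qquad v(t,\xi):=u(t,\xi)+\Lambda(t)\,,\qquad Y^\xi:=U^\xi+\Lambda\,.
\]
Then $\Lambda(0)=0$ and $|\Lambda^{(j)}|\le c\sup|\chi^{(j)}|$ for $j\ge1$, which is (ii). Property (i) and equation \eqref{eq:ebsde} follow from \eqref{eq:U}. Since $\Lambda(k)=-u(k,\zero)$ at the integers, we have $|v(t,\zero)|\le2c$ for all $t$. Thus $|v(t,\xi)|\le2c+L|\xi|_\theta$, which gives \eqref{eq:growth}.

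\medskip\noindent
\underline{Step 3: uniqueness.} Let $(\overline Y,\overline Z,\overline\Lambda)$ be any solution. Lemma~\ref{lem:lin} applies on $[0,T]$ to $y:=(Y^\zero-\Lambda)-(\overline Y{}^\zero-\overline\Lambda)$ with $g=0$, so $y_0=\E^\beta y_T$. By \eqref{eq:growth} and Proposition~\ref{prop:mom},
\[
|\Lambda(T)-\overline\Lambda(T)|\le|y_0|+\E^\beta\big|Y^\zero_T-\overline Y{}^\zero_T\big|\le|y_0|+C\Big(1+\sup_{h\ge0}\omega_\zero(h)\Big)\,.
\]
The right-hand side does not depend on $T$, and (iii) follows.
\end{proof}

\section{Verification for the control problem}\label{sec:verif}

We integrate a finite-horizon identity against the measure $\mu_\rho:=-dK_\rho$ on $(0,\infty)$. This representation of a kernel is the one used in \cite[Lemma~A.1]{LLT}.

\begin{proof}[Proof of Theorem~\ref{thm:verif}]
The measure $\mu_\rho$ has mass $\rho K(0)$. By Fubini's theorem, $\int\big(\int_0^T\varphi\big)\mu_\rho(dT)=\int_0^\infty K_\rho\,\varphi$ for bounded or nonnegative $\varphi$. Taking the $\Pp^\alpha$-expectation of \eqref{eq:ebsde} and using (F2), we get
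\[
\E^\alpha\int_0^Tf(t,\X^\xi_t,\alpha_t)\,dt=\Lambda(T)+\E^\alpha\int_0^TG^{\xi,\alpha}_t\,dt+\big(Y^\xi_0-\Lambda(0)-\E^\alpha Y^\xi_T\big)\,.
\]
The last bracket is bounded in $(T,\alpha)$, by \eqref{eq:growth} and Proposition~\ref{prop:mom}. Integration against $\mu_\rho$ gives
\begin{equation}\label{eq:J}
J_\rho(\xi,\alpha)=\lambda_\rho+\int_0^\infty K_\rho(t)\,\E^\alpha G^{\xi,\alpha}_t\,dt+O(\rho)\,,\qquad\text{uniformly in }\alpha\,.
\end{equation}
As $G\ge0$, it follows that $\inf_\alpha J_\rho(\xi,\alpha)\ge\lambda_\rho-O(\rho)$ for every $\xi$.

Now let $\hat\alpha\in\hat{\mathcal A}$, with associated $\xi'$ and $\varepsilon$. For each $\kappa>0$ there is $C_\kappa$ such that $\int_0^T\varepsilon\le\kappa T+C_\kappa$ for all $T$. Hence $\int_0^\infty K_\rho\,\varepsilon\le\kappa+C_\kappa\rho K(0)$, and \eqref{eq:J} yields $J_\rho(\xi',\hat\alpha)=\lambda_\rho+o(1)$. By \eqref{eq:contr}, we also have $|J_\rho(\xi,\hat\alpha)-J_\rho(\xi',\hat\alpha)|\le\rho K(0)L_f|\xi-\xi'|_\theta/\theta$. So $\hat\alpha$ attains the lower bound up to $o(1)$ for every $\xi$, which gives all the stated identities.

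It remains to find one element of $\hat{\mathcal A}$. By Aumann's selection theorem \cite{Au}, if $E$ is a $\sigma$-finite measure space and a product measurable subset of $E\times A$ has nonempty sections, then it contains the graph of a measurable map outside a null set of $E$. Take $E=\Omega\times\R_+$ with the progressive $\sigma$-field, and the set where $f(t,\X^\zero_t,a)+a\cdot Z^\zero_t\le H(t,\X^\zero_t,Z^\zero_t)+e^{-t}$. The selected control lies in $\hat{\mathcal A}$.
\end{proof}

\appendix
\section{The sign in the dissipativity condition}\label{app:sign}

We check that existence can fail if \eqref{eq:gap} is replaced by $\eta_1>2\theta-\frac{\eta_2}{2(\theta_0-\theta)}$. Take $d=1$, $\theta=\frac14$, $\theta_0=\frac12$, and
\[
I(\xi):=\int_{-\infty}^0e^r\xi(r)\,dr\,,\qquad b(t,\xi):=I(\xi)-\xi(0)\,,\qquad H(t,\xi,z):=\tanh\xi(0)\,.
\]
The drift is a bounded linear functional on $\C$. By Jensen's inequality it satisfies \eqref{eq:diss} with $\eta_1=\eta_2=1$, and these constants satisfy the inequality with the minus sign.

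Let $X:=X^\zero$ and $I_t:=I(\X_t)$. Then $I'=X-I$, so $X+I=W$ and $I'=W-2I$. It follows that $S_T:=\sup_{t\le T}|X(t)|\le\frac32\sup_{t\le T}|W_t|$, whence $\E S_T\le3\sqrt T$. By symmetry, $\E\tanh X(t)=0$. Since $b$ is linear and vanishes on constants, the solution with constant history $x>0$ is $x+X$.

Suppose that a solution $(Y,Z,\Lambda)$ exists. Subtract the expectations of \eqref{eq:ebsde} for the histories $x$ and $\zero$. Then $\Lambda$ cancels, and \eqref{eq:growth} gives
\[
T\,\E\tanh(x-S_T)\le\int_0^T\E\tanh\big(x+X(t)\big)\,dt\le C\big(1+x+\sqrt T\big)\,.
\]
For $x=T^{3/4}$ and $T\to\infty$, the left-hand side is equivalent to $T$, which is a contradiction.

\end{document}
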